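\documentclass[aps,reprint,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Exact and self-calibrating force spectroscopy with quartz tuning
forks driven at two or more amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The frequency shift of a quartz tuning fork is analyzed as a function of
tip-sample distance and oscillation amplitude. An elementary integral
over two frequency shift curves is shown to equal the force averaged with
a positive window, whose half-width is the difference of the amplitudes.
This holds at all amplitudes and for all force laws of bounded variation,
including steps. A relative error $\eta\le0.3$ in the amplitude scale
causes a relative rms error of at most $3\eta$, whereas every method
based on one curve has a worst-case error of at least 100\%. A ladder of
amplitudes removes the window with a noise gain of optimal order. It is
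also proved that two curves calibrate the fork without an interferometer,
and that three curves give the averaged force in the presence of an
arbitrary common drift of the resonance frequency.
\end{abstract}

\maketitle

Quartz tuning forks entered scanning probe microscopy through the work of
G\"uthner, Fischer and Dransfeld \cite{guthner} and of Karrai and Grober
\cite{karrai}, and have become standard force sensors at low temperatures
\cite{qplus}. Rychen {\it et al.} characterized them in gaseous, liquid
and superfluid helium in Ref.~\onlinecite{rychen} and recorded frequency
shift curves at several amplitudes. Three limitations remained: the
curves were interpreted only qualitatively, the amplitude was calibrated
with an interferometer at room temperature, and fluctuations of the
resonance frequency hampered operation in the liquid.

A single curve is now usually converted into a force with the matrix
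method of Giessibl \cite{matrix} or the approximate formula of Sader and
Jarvis \cite{sj}. Sader, Hughes, Huber and Giessibl showed in
Ref.~\onlinecite{evade} that both can fail in a forbidden zone of
amplitudes which depends on the unknown force. A sharp feature then
produces spurious ones at multiples of twice the amplitude, and in one
example an amplitude error of 1\% gave a false peak of 10\%. A fully
regularized conversion, valid for all amplitudes and force laws, was
posed as an open problem in Refs.~\onlinecite{auto,confront}. A recent
iteration \cite{iterate} removes the bias of these formulas, but it also
uses one curve and takes the amplitude as an input. Amplitude sweeps have
been inverted for large oscillations or for forces that vanish at the
rest position \cite{holscher,platz}. Closest to the present work is the
procedure of Heile {\it et al.} \cite{heile}, who find the amplitude by
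numerically aligning force curves that are converted one at a time.

In this paper we combine the curves before the conversion. We obtain a
closed formula which has no forbidden zone and a bound on the effect of
calibration errors which holds for every force law. We are not aware of
an earlier result of either kind. We then treat the calibration itself
and the frequency drift. The work is analytical, and no measurements or
simulations are reported.

The tip oscillates with amplitude $a$ about the mean position $z$ set by
the scanner. The piezoelectric current is $I_p=4\pi f\alpha a$
\cite{rychen}, so that ratios of amplitudes are known even if the
coupling constant $\alpha$ is not. To first order in the tip-sample force
$F$, the relative shift $\Omega_a=\Delta f/f_0$ is \cite{giessibl,matrix}
\begin{equation}
\begin{split}
\Omega_a&=-\frac{1}{2k}M_aF',\\
M_ag(z)&=\frac2\pi\int_{-1}^1 g(z+au)\sqrt{1-u^2}\,du ,
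\end{split}
\label{model}
\end{equation}
where $k$ is the spring constant of the whole fork referred to the tip.
All statements below are made within Eq.~(\ref{model}). We assume that
$F$ has bounded variation and vanishes for $z\to\infty$. Then $F'$ is a
finite measure and $\Omega_a$ is bounded and integrable. Below the lowest
point reached by the tip, $F$ may be continued in any way that keeps the
variation bounded.

Our main result concerns two amplitudes $a<b$ with $\delta=b-a$. Let
\begin{equation}
A_ag(z)=\int_0^\infty g\bigl(z+\sqrt{a^2+y^2}\,\bigr)\,dy .
\end{equation}
Then
\begin{equation}
\boxed{F_{ab}\equiv
2k\,\frac{b^2A_a\Omega_b-a^2A_b\Omega_a}{b^2-a^2}=w*F ,}
\label{main}
\end{equation}
where $w$ is a probability density on $[-\delta,\delta]$ that depends
only on $a$ and $b$, is even, and does not increase with $|z|$.

Consequently $F_{ab}(z)$ lies between the smallest and the largest value
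of $F$ on $[z-\delta,z+\delta]$. A step is reproduced exactly at
distances greater than $\delta$, without overshoot or spurious copies.
Since $w$ is a mixture of centered boxes, its variance is at most
$\delta^2/3$, and for smooth forces
$|F_{ab}-F|\le\delta^2\sup|F''|/6$. The formula uses no tip position
below $z-\delta$. If $F''$ is continuous and integrable we may let
$b\to a$ under the integral and obtain the force itself,
\begin{equation}
F(z)=2k\!\int_0^\infty\!\Bigl[\Omega_a+\frac a2\,\partial_a\Omega_a
-\frac{a^2}{2t}\,\partial_z\Omega_a\Bigr](z+t)\,dy ,
\label{limit}
\end{equation}
with $t=\sqrt{a^2+y^2}$ and $\partial_a$ taken at fixed mean position.

For the proof we assign to an operator $g\mapsto\int g(z+t)\mu(t)\,dt$
the symbol $\hat\mu(s)=\int e^{-st}\mu(t)\,dt$. Our kernels vanish for
large negative $t$, so they are determined by their symbols at $s>0$, and
symbols multiply under composition. In terms of modified Bessel functions
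\cite{watson}, $M_a$ has the symbol $2I_1(as)/(as)$ and $A_a$ has the
symbol $aK_1(as)$. The kernels of $A_aM_b$ and $A_bM_a$ are bounded, so
Fubini's theorem applies when they act on $F'$. The map from $-F'$ to
$F_{ab}$ therefore has the symbol $\hat w(s)/s$, where
\begin{equation}
\begin{split}
\hat w(s)&=\frac{2ab}{b^2-a^2}\,D_1(a,b),\\
D_\nu(a,b)&=K_\nu(as)I_\nu(bs)-K_\nu(bs)I_\nu(as).
\end{split}
\end{equation}
The factor $1/s$ is integration from $z$ to infinity and turns $-F'$ into
$F$. It remains to identify $w$.

For $\nu=1,2$ put $u(r)=\sqrt{ar}\,D_\nu(a,r)$. Bessel's equation and the
Wronskian give $u''=(s^2+V)u$ with $V=(\nu^2-\frac14)/r^2>0$, $u(a)=0$
and $u'(a)=1$. Hence
\begin{equation}
u(b)=\frac{\sinh s\delta}{s}
+\int_a^b\frac{\sinh s(b-r)}{s}\,V(r)u(r)\,dr .
\label{volterra}
\end{equation}
Now $\sinh(sl)/s$ is the symbol of a box of height $1/2$ on $[-l,l]$. The
convergent iteration of this Volterra equation thus expresses the kernel
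of $u(b)$ as a positive superposition of convolutions of centered boxes,
whose half-widths add up to $\delta$. Each convolution is nonnegative,
even, nonincreasing in $|t|$ and supported in $[-\delta,\delta]$. The
kernel of $D_\nu$ inherits these properties. Its mass is
\begin{equation}
D_\nu(a,b)\big|_{s=0}=\frac{(b/a)^\nu-(a/b)^\nu}{2\nu},
\label{mass}
\end{equation}
so that $\hat w(0)=1$. This proves Eq.~(\ref{main}).

We will also need the height of $w$. Let $u_0$ denote $u$ at $s=0$ and
$\nu=1$. By Eq.~(\ref{volterra}) the kernel of $u(b)$ is at most
$\frac12(1+\int_a^b Vu_0\,dr)=\frac12u_0'(b)$, and its mass is
$u_0(b)\ge\delta$. Since
$u_0'(b)=\frac34(b/a)^{1/2}+\frac14(a/b)^{3/2}$ increases with $b$,
\begin{equation}
w\le0.6/\delta\qquad\text{for } b\le2a .
\label{height}
\end{equation}

We turn to the sensitivity to the amplitude, which was identified in
Ref.~\onlinecite{evade} as a signature of ill-posedness. Suppose that a
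wrong value of $\alpha$ leads us to insert $\lambda a$ and $\lambda b$ in
the conversion, and call the result $F^\lambda_{ab}$. For
$|\lambda-1|\le0.3$, all $a<b$ and all square integrable $F$,
\begin{equation}
\bigl\|F^\lambda_{ab}(\,\cdot-z_\lambda)-w*F\bigr\|
\le3\,|\lambda-1|\,\|F\| .
\label{robust}
\end{equation}
Here $\|\cdot\|$ is the $L^2$ norm, and $z_\lambda=(\lambda-1)(a+b)/2$
only displaces the origin of $z$. The error at any single point is at
most $3|\lambda-1|\int|\hat F(i\xi)|\,d\xi/2\pi$. For a Gaussian peak the
last integral, with its factor $1/2\pi$, is the peak height. An amplitude
error of 1\% then changes the result by at most 3\% of the peak, whatever
its width. The bounds do not involve $b$, so they also hold for
Eq.~(\ref{limit}) with $F$ in place of $w*F$.

No method that uses one curve, linear or not, has such a property. Let
$a<a'$ be two amplitudes that the calibration cannot distinguish, and
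choose $\xi$ so that $a'\xi$ is the first positive zero of $J_1$. Let
$\psi$ be $\cos\xi z$ times a smooth envelope that lies well inside the
accessible range. Since $M_a$ and $M_{a'}$ commute, the force
$F_1=M_{a'}\psi$ at amplitude $a$ and the force $F_2=M_a\psi$ at
amplitude $a'$ give identical data. They therefore give the same output
$G$. If the relative error is at most $\theta$ in both cases, even after
shifting the origin, then
\begin{equation}
(1-\theta)\|F_2\|\le\|G\|\le(1+\theta)\|F_1\| .
\end{equation}
As the envelope is stretched, $\|F_1\|/\|F_2\|\to0$, because
$J_1(a'\xi)=0\ne J_1(a\xi)$. A bound valid for all forces thus has
$\theta\ge1$, however close $a'$ is to $a$. This applies in particular to
the methods of Refs.~\onlinecite{matrix,sj,confront,iterate}.

To prove Eq.~(\ref{robust}) we note that the kernel of $A_a$ differs from
a unit step by an integrable function. The symbols can hence be used as
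Fourier multipliers at $s=i\xi$. With $p(x)=xK_1(x)$ and $q(x)=xI_1(x)$,
the multiplier that takes $F$ to $F^\lambda_{ab}(\cdot-z_\lambda)$ is
\begin{equation}
m_\lambda=2e^{z_\lambda s}\,
\frac{p(\lambda as)q(bs)-p(\lambda bs)q(as)}{(b^2-a^2)s^2}.
\end{equation}
Since $m_1=\hat w$, both the $L^2$ bound and the pointwise bound follow
once $|\partial_\lambda m_\lambda|\le3$ is shown. With
$h(x)=x[p(x)+p'(x)]$, differentiation gives
$\partial_\lambda m_\lambda=e^{z_\lambda s}(T_1+T_2)$, where
\begin{align}
T_1&=\frac{p(\lambda as)q(bs)+p(\lambda bs)q(as)}{(a+b)s},\\
T_2&=\frac2\lambda\,
\frac{h(\lambda as)q(bs)-h(\lambda bs)q(as)}{(b^2-a^2)s^2}.
\end{align}

We use three classical facts for $y>0$. The function $y(J_0^2+Y_0^2)$
increases to $2/\pi$ (Ref.~\onlinecite{watson}, Sec.~13.74). Furthermore
$J_1^2\le0.34$ and $yJ_1^2\le0.69$, because by the Sonin-P\'olya theorem
both functions are largest at their first maximum, where the tables
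\cite{watson} give 0.339 and 0.681.

Let $x=iy$. The first fact means that $y|K_0(x)|^2$ increases to $\pi/2$.
From $p'=-xK_0$ and $K_0'=-K_1$ we find
\[
\frac{d|p|^2}{dy}=-y^2\frac{d|K_0|^2}{dy}\le y|K_0|^2\le\frac\pi2 .
\]
With $p(0)=1$, $|q|=y|J_1(y)|$ and $|q'|=y|J_0(y)|$, the abbreviation
$P(x)=(1+\pi|x|/2)^{1/2}$ then gives
\begin{equation}
|p|\le P,\quad P|q|\le1.2\,|x|,\quad|q'|\le\sqrt{2|x|/\pi}.
\end{equation}
Next, the representation
$e^xp(x)=\int_0^\infty e^{-t}\sqrt{t(t+2x)}\,dt$ yields
\begin{align*}
h&=xe^{-x}\int_0^\infty e^{-t}\,t^{1/2}(t+2x)^{-1/2}\,dt,\\
h+h'&=e^{-x}\int_0^\infty e^{-t}\,t^{1/2}(t+x)(t+2x)^{-3/2}\,dt .
\end{align*}
As $|t+2x|$ is at least as large as each of $t$, $2|x|$ and $|t+x|$,
\begin{equation}
|h|\le\sqrt{\pi|x|/8},\qquad|h'|\le1+\sqrt{\pi|x|/8}.
\end{equation}

Put $\Lambda=\max(1,\lambda)$ and $\rho=P(bs)/P(as)$, which lies in
$[1,b/a]$. Then
\[
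|T_1|\le1.2\sqrt\Lambda\;\frac{b/\rho+a\rho}{a+b}\le1.2\sqrt\Lambda ,
\]
because $b/\rho+a\rho$ is convex and equals $a+b$ at both ends of that
interval. The numerator of $T_2$ is the integral of
$\partial_r[h(\lambda\bar rs)q(rs)]$ over $a<r<b$, with $\bar r=a+b-r$.
The modulus of this derivative is at most
\[
|s|^2\Bigl[\tfrac12\sqrt{\lambda r\bar r}+0.584\,\lambda r
+0.521\,\lambda^{3/2}\sqrt{r\bar r}\,\Bigr].
\]
The mean of $r$ is $(a+b)/2$, and $\sqrt{r\bar r}\le(a+b)/2$. Altogether
\begin{equation}
|\partial_\lambda m_\lambda|\le1.2\sqrt\Lambda+\frac{0.5}{\sqrt\lambda}
+0.584+0.521\sqrt\lambda .
\end{equation}
On $0.7\le\lambda\le1.3$ the right side is largest at $\lambda=1.3$,
where it is below 2.99. This completes the proof.

With two curves a narrow window is paid for with the factor
$1/(b^2-a^2)$, which amplifies noise at all wavelengths. A ladder of
amplitudes avoids this. We use $a$ and $b_j=a+\delta_j$ with
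$\delta_j=2^{-j}a$ for $j=0,\dots,N$. Let $w_j$ be the window of the pair
$(a,b_j)$, and let $W_jg(z)=(w_j*g)(z+\delta_j)$, which is an average
over $[z,z+2\delta_j]$. From the data we form
$E_j(z)=F_{ab_j}(z+\delta_j)$ and
\begin{equation}
G_N=\sum_{j=0}^N\Pi_jW_jE_j,\qquad\Pi_j=\prod_{i<j}(1-W_i^2).
\label{ladder}
\end{equation}
Only tip positions above $z$ enter $G_N(z)$. We write $\lesssim$ for an
inequality up to an absolute constant. If the ladder is evaluated with
the scale error $\lambda$, $|\lambda-1|\le0.3$, then
\begin{equation}
\bigl\|G_N^\lambda(\,\cdot-(\lambda-1)a)-F\bigr\|
\lesssim\delta_N\|F'\|+|\lambda-1|\,\|F\| .
\label{ladderbound}
\end{equation}
The noise gain $\Gamma(\xi)$, defined as the sum of the moduli of the
multipliers applied to the $N+2$ curves, obeys
\begin{equation}
\Gamma(\xi)\lesssim k\,(1+a|\xi|)^{3/2}/|\xi|
\label{gain}
\end{equation}
for every $N$. This is optimal at every wavenumber up to a constant
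factor. Indeed, a sinusoidal force of unit height gives at any amplitude
$r\ge a$ a signal of height
$|J_1(r\xi)|/(kr)\lesssim|\xi|(1+a|\xi|)^{-3/2}/k$. Any linear filter
that restores this force from such amplitudes needs at least the
reciprocal gain.

To derive these bounds, put $x_j=\delta_j|\xi|$.
Equation~(\ref{height}) and the monotonicity of $w_j$ give
$|\hat W_j|\le\min(1,1.2/x_j)$. The kernel of $W_j$ has the mean
$\delta_j$, so that
\[
|1-\hat W_j^2|\le\min\bigl(2x_j,\;1+1.44/x_j^2\bigr).
\]
Let $n$ be the smallest integer $n\ge0$ with $x_n\le1/8$. The $x_j$ form
a geometric sequence, so any product of these factors with $j<n$ is
bounded by an absolute constant. Each factor with $j\ge n$ is at most
$1/4$. Hence $|\hat\Pi_j\hat W_j|\lesssim2^{j-n}$ for $j<n$ and
$|\hat\Pi_j\hat W_j|\lesssim4^{n-j}$ for $j\ge n$. It follows that
\begin{equation}
\sum_j|\hat\Pi_j\hat W_j|\lesssim1,\quad
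\sum_j2^j|\hat\Pi_j\hat W_j|\lesssim2^n\lesssim1+a|\xi| ,
\label{sums}
\end{equation}
and that $|\hat\Pi_{N+1}|\lesssim\delta_N|\xi|$. By $|p|\le P$, the
multipliers that lead from the data to $E_j$ are
$\lesssim k\,2^j(1+a|\xi|)^{1/2}/|\xi|$. The second sum in
Eq.~(\ref{sums}) now gives Eq.~(\ref{gain}).

With a scale error, the filters in Eq.~(\ref{ladder}) are evaluated at
$\lambda s$. After the shift by $(\lambda-1)a$, the multiplier from $F$
to $E_j$ is
$m_\lambda e^{-(\lambda-1)\delta_js/2}e^{-\lambda\delta_js}$. It differs
from $\hat W_j(\lambda s)=\hat w_j(\lambda s)e^{-\lambda\delta_js}$ by at
most
\[
|m_\lambda-\hat w_j(s)|+\tfrac12|\lambda-1|\,x_j|\hat w_j(s)|
+|\hat w_j(s)-\hat w_j(\lambda s)| .
\]
A mixture of centered boxes satisfies $|s\hat w_j'(s)|\le2$ on the
imaginary axis, so this expression is at most $7|\lambda-1|$. The sum of
the $\Pi_jW_j^2$ telescopes to $1-\Pi_{N+1}$. By the first sum in
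Eq.~(\ref{sums}), the total multiplier is therefore
$1-\hat\Pi_{N+1}(\lambda s)+O(|\lambda-1|)$, which proves
Eq.~(\ref{ladderbound}).

The scale error can itself be removed with two curves and a calibrated
scanner. For a trial value of $\alpha$, giving the amplitudes $\lambda a$
and $\lambda b$, we average each curve with the trial amplitude of the
other. Let $\ell=\max(\lambda b+a,\lambda a+b)$, and let $F'''$ be
continuous on $[z-\ell,z+\ell]$. Then, for some $\zeta$ in this interval,
\begin{equation}
\begin{split}
R(\lambda)&\equiv M_{\lambda b}\Omega_a(z)-M_{\lambda a}\Omega_b(z)\\
&=-\frac{(\lambda^2-1)(b^2-a^2)}{16k}\,F'''(\zeta).
\end{split}
\label{cal}
\end{equation}
This holds at any amplitude and for any $\lambda>0$. As long as $F'''$
has no zero in the interval, $R$ vanishes only at the true calibration
and changes sign there, so that $\alpha$ can be found by bisection. Any
sum of attractive power laws and exponentials meets the condition, and
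neither the force law nor $k$ has to be known. If both curves carry
errors of at most $\epsilon$, the error of $R$ is at most $2\epsilon$,
and every root of the measured $R$ satisfies
\begin{equation}
|\lambda^2-1|\le\frac{32\,k\epsilon}{(b^2-a^2)\min|F'''|}.
\end{equation}
A common offset of the two curves cancels in $R$. Equating electrical and
mechanical energies finally gives $k=L(I_p/a)^2$, where $L$ is the
motional inductance obtained from the admittance \cite{rychen}.

For the proof of Eq.~(\ref{cal}) let $U_1$ and $U_2$ be independent
random variables with the semicircle density of Eq.~(\ref{model}). Put
$X=\lambda bU_1+aU_2$ and $Y=\lambda aU_1+bU_2$, so that
$-2kR=\langle F'(z+X)\rangle-\langle F'(z+Y)\rangle$. For convex $\phi$,
the function $\langle\phi(xU_1+yU_2)\rangle$ is convex in $(x,y)$ and is
unchanged by sign changes and by the exchange of $x$ and $y$. For
$\lambda>1$ the images of $(\lambda b,a)$ under these symmetries span the
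octagon $|x|,|y|\le\lambda b$, $|x|+|y|\le\lambda b+a$. It contains
$(\lambda a,b)$, and hence
$\langle\phi(X)\rangle\ge\langle\phi(Y)\rangle$. For $\lambda<1$ the two
points exchange their roles. Thus
\[
\kappa(t)=\langle(X-t)_+\rangle-\langle(Y-t)_+\rangle
\]
does not change sign. Since $X$ and $Y$ have zero mean, $\kappa$ vanishes
for $|t|>\ell$, and Taylor's formula gives
$\langle\phi(X)\rangle-\langle\phi(Y)\rangle=\int\kappa\,\phi''dt$ for
every twice continuously differentiable $\phi$. With $\phi=t^2/2$ and
$\langle U_1^2\rangle=1/4$ we get
$\int\kappa\,dt=(\lambda^2-1)(b^2-a^2)/8$. With $\phi(t)=F'(z+t)$, the
mean value theorem gives Eq.~(\ref{cal}).

In helium the free resonance frequency is not a fixed reference.
Reference~\onlinecite{rychen} reports a pressure coefficient of
50~mHz/mbar in the gas and strong fluctuations in the liquid, against
signals of about 100~mHz. Suppose that three amplitudes $a<b<c$ are
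cycled at each position, and that the free frequency is constant during
one cycle but varies arbitrarily from one position to the next. To the
order of Eq.~(\ref{model}), differences such as
$\Omega_{cb}\equiv\Omega_c-\Omega_b=\ln(f_c/f_b)$ are then free of drift.
They suffice to recover the averaged force:
\begin{equation}
\begin{split}
(v*F)''=\frac{16k}{S}\bigl[\,&b^2c^2A_a\Omega_{cb}
+c^2a^2A_b\Omega_{ac}\\
&+a^2b^2A_c\Omega_{ba}\bigr].
\end{split}
\label{drift}
\end{equation}
Here $S=(b^2-a^2)(c^2-b^2)(c^2-a^2)$, and $v$ is an even probability
density of half-width $c-a$. Two integrations from infinity give $v*F$.

To see this, put $\sigma_r=K_1(rs)/r$ and $\tau_r=I_1(rs)/r$. As an
operator on $F$, the bracket in Eq.~(\ref{drift}) has the symbol
$a^2b^2c^2/k$ times
\begin{multline*}
(\sigma_c-\sigma_b)(\tau_b-\tau_a)-(\sigma_b-\sigma_a)(\tau_c-\tau_b)\\
=s^2\int_a^b\!dr\int_b^c\!dr'\,\frac{D_2(r,r')}{rr'} ,
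\end{multline*}
where we used $\partial_r\sigma_r=-sK_2(rs)/r$ and
$\partial_r\tau_r=sI_2(rs)/r$. We showed above that $D_2(r,r')$ has a
nonnegative even kernel of half-width $r'-r\le c-a$. By
Eq.~(\ref{mass}), the double integral equals $S/(16a^2b^2c^2)$ at $s=0$.
This proves Eq.~(\ref{drift}).

Some remarks on the origin of the tools and on the range of validity are
in order. That two averaging radii can determine a function when one
cannot is the theme of the two-radius theorems and of multichannel
deconvolution \cite{zalcman,casey}. Regular and singular Bessel functions
are paired in inversion formulas for spherical means \cite{kunyansky},
and Eq.~(\ref{volterra}) is the usual construction of a transformation
operator. The identity $R(1)=0$ is the cross relation of blind channel
identification \cite{xu}, and the convexity argument goes back to
Marshall and Proschan \cite{marshall}. The contribution of this paper is
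the one-sided formulas for the force, their uniform error bounds and the
uniqueness of the calibration.

The results have four practical limits. First, Eq.~(\ref{model}) assumes
harmonic motion and a force that is the same in all runs. A stiffness of
order $10^4$~N/m \cite{rychen} favors harmonic motion, whereas soft
cantilevers can need the corrections included in
Ref.~\onlinecite{iterate}. Second, Eq.~(\ref{robust}) covers an error in
the common amplitude scale. The ratio $b/a$ is taken as exact, an error
in $k$ rescales the whole curve, and an intrinsic amplitude dependence of
$f_0$ \cite{ampdep} has to be measured with the tip retracted and then
subtracted. Third, Eq.~(\ref{gain}) is optimal for a given smallest
amplitude, and we have not optimized its constant. Where a much smaller
amplitude can be used, it may give less noise. Fourth,
Eq.~(\ref{drift}) removes only drift that is slow compared with the
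amplitude cycle, and the two integrations amplify the remaining noise at
long wavelengths. The data of Ref.~\onlinecite{rychen} imply response
times $Q/(\pi f_0)$ of 21~ms in the normal liquid and 75~ms in the
superfluid. Whether the fluctuations in a given cryostat are slow on that
scale has to be measured.

In conclusion, frequency shifts recorded at two or more amplitudes
determine the tip-sample force through explicit formulas that have no
forbidden zone. The effect of a calibration error is bounded uniformly in
the force law and the amplitude, which is impossible with a single curve.
The same kind of data calibrates the tuning fork inside the cryostat and
eliminates slow drift of its resonance frequency.

\end{document}
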